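\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,pifont}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{lemm}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[teo]{Notation}
\newtheorem{deff}[teo]{Definition}
\newtheorem{rema}[teo]{Remark}
\newtheorem{exam}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{\mathsf{sgn}}
\DeclareMathOperator{\gap}{\mathsf{gap}}
\DeclareMathOperator{\hull}{\mathsf{hull}}
\DeclareMathOperator{\jumps}{\mathsf{jumps}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\types}{\mathsf{types}}
\renewcommand{\labelitemi}{\ding{46}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

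\title{The $G_\delta$ subspaces of the Sorgenfrey line\\ have exactly thirty-five countable powers\footnote{2020 Mathematics Subject Classification: Primary 54B10; Secondary 54F05, 54E52, 54H05. Keywords: the Sorgenfrey line, the irrational Sorgenfrey line, infinite power, unique factorization, topological classification, Lusin pi-base}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a unique factorization theorem for arbitrary products of Baire subspaces of the Sorgenfrey line without isolated points. It implies that no power of the Sorgenfrey line, finite or infinite, is homeomorphic to a power of the irrational Sorgenfrey line. We then classify the spaces $X^\kappa$, where $X$ is a nonempty $G_\delta$ subspace of the Sorgenfrey line: for each infinite $\kappa$ there are exactly $35$ of them. For $\kappa=\omega$, all but two have a Lusin $\pi$-base.
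\end{abstract}

\section{Introduction}

A Lusin $\pi$-base, see Definition~\ref{def.lusin}, is a structure that the Sorgenfrey line $\cS$ shares with the Baire space $\omega^\omega$; the notion is due to Patrakeev~\cite{P1}. He showed that this structure can be lost in a square~\cite{P3}, but that it is present in every countable product of copies of $\omega^\omega$, $\cS$, and the irrational Sorgenfrey line $\cI$~\cite{P2}. The continuous open images of spaces with a Lusin $\pi$-base were later described in~\cite{PS}. These results say what the basic examples have in common. They do not say which of the examples are different spaces, and this is the problem we solve. Our results, all in \textsf{ZFC}, are the following.

\begin{itemize}
\item[\ding{226}] If two products of Baire subspaces of $\cS$ without isolated points are homeomorphic, then their factors can be matched bijectively so that matched factors have homeomorphic nonempty open subsets (Theorem~\ref{teo.unique}). Consequently the space $\cS^\kappa\times\cI^\lambda$ determines both cardinals $\kappa$ and $\lambda$ (Corollary~\ref{cor.products}). In particular, $\cS^\omega$ and $\cI^\omega$ are not homeomorphic.
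\item[\ding{226}] For hereditarily Baire $X,Y\subseteq\cS$ and infinite $\kappa$, a local order-theoretic condition decides whether $(\omega\times X)^\kappa$ and $(\omega\times Y)^\kappa$ are homeomorphic (Theorem~\ref{teo.criterion}).
\item[\ding{226}] For each infinite $\kappa$, the powers $X^\kappa$ of nonempty $G_\delta$ subspaces of $\cS$ fall into exactly $35$ homeomorphism classes, which we describe by explicit invariants (Theorem~\ref{teo.main}). When $\kappa=\omega$, the $33$ noncompact ones have a Lusin $\pi$-base (Corollary~\ref{cor.lusin}).
\item[\ding{226}] If $X\subseteq\cS$ has no isolated points and is a factor of some power of $\cS$, then $X$ is homeomorphic to $\cS$; the same holds for $\cI$ (Corollary~\ref{cor.roots}).
\end{itemize}

The closest earlier results concern finite powers. Van Douwen and Pfeffer~\cite{vDP} proved in 1979 that $\cS^m$ and $\cI^n$ are not homeomorphic for positive integers $m,n$. Burke and Lutzer~\cite{BL} distinguished the finite powers of $\cS$ from each other. Burke and Moore~\cite{BM} showed that $X^{n+1}$ does not embed in $\cS^n$ for uncountable $X\subseteq\cS$, and characterized the subspaces of $\cS$ that are homeomorphic to $\cS$. As far as we know, it was not known even whether $\cS^\omega$ and $\cI^\omega$ are homeomorphic. Infinite powers usually erase such differences: the nonempty zero-dimensional Polish spaces have only three countable powers, and the countable power of any zero-dimensional first-countable space is homogeneous~\cite{DP}.

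Our main tool, Lemma~\ref{lem.rigid}, says that a homeomorphism between products locally carries a coordinate to a coordinate. Statements of this kind were obtained by Barr\'ia and Mart\'inez-Ranero~\cite{BMR} for finite powers of the double arrow, outside a nowhere dense set, and by Medini, van Mill and Zdomskyy~\cite{MvMZ} for the countable power of a set of Cohen reals. We start from the familiar category argument that makes a continuous map between Sorgenfrey-like spaces locally monotone. Our lemma allows any number of factors, and it also holds along nowhere dense subsets of a factor; the latter is what gives a complete set of invariants. To construct homeomorphisms we use a theorem of Medini~\cite{Med} and a gluing argument in the spirit of Knaster and Reichbach~\cite{KR}.

\section{Notation and terminology}

\begin{nota}
Finite sets are counted as countable, and $X\approx Y$ means that $X$ and $Y$ are homeomorphic.
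\begin{itemize}
\item $\R$ is the Euclidean line; $\cS$ is the same set with the topology generated by the sets $[a,b)$; $\cI\coloneqq\cS\setminus\Q$. The spaces $\R$ and $\cS$ have the same dense subsets.
\item A \textbf{line} is a nonempty subspace of $\cS$. A \textbf{$G_\delta$-line} is a line that is a $G_\delta$ subset of $\cS$. The discrete space $\omega$ is an example.
\item Topological terms applied to sets of reals refer to $\R$, unless $\cS$ or a line is indicated.
\item An \emph{interval} is a nonempty open interval of $\R$, possibly unbounded. An \emph{automorphism} is an increasing bijection of $\R$ onto $\R$.
\item A point $x\in K\subseteq\R$ is \emph{right-isolated} in $K$ iff $K\cap(x,x+\varepsilon)=\varnothing$ for some $\varepsilon>0$.
\item A space is \emph{crowded} iff it is nonempty and has no isolated points. It is \emph{Baire} iff it satisfies the Baire category theorem, and \emph{hereditarily Baire} iff all its closed subspaces do.
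\item A space is \emph{h-homogeneous} iff it is homeomorphic to each of its nonempty clopen subsets.
\item $X$ is a \emph{factor} of $W$ iff $X\times Z\approx W$ for some space $Z$.
\end{itemize}
\end{nota}

\begin{deff}[\cite{P1}]\label{def.lusin}
A \textbf{Lusin $\pi$-base} for a space $X$ is a family $\langle L_a\rangle$ of open sets, indexed by the finite sequences of natural numbers, such that
\begin{itemize}
\item[(L1)] $L_{\langle\rangle}=X$, and each $L_a$ is the disjoint union of its \emph{successors} $L_{a^\frown n}$, $n\in\omega$;
\item[(L2)] $\bigcap_n L_{p\restriction n}$ has exactly one point for every $p\in\omega^\omega$;
\item[(L3)] if $U$ is a neighbourhood of a point $x$, then $x\in L_a$ and $\bigcup_{n\ge k}L_{a^\frown n}\subseteq U$ for some $a$ and~$k$.
\end{itemize}
\end{deff}

\begin{rema}\label{rem.facts}
The following facts are standard.
\begin{itemize}
\item[(1)] A line $X$ is hereditarily Lindel\"of and has a countable $\pi$-base. Each of its open subsets is a countable disjoint union of sets $X\cap[a,b)$. Its compact subsets are countable, and so is its set of isolated points. If $X$ is uncountable, then it has a closed crowded subset.
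\item[(2)] Any product of Baire lines is Baire and has the countable chain condition, because the factors have countable $\pi$-bases~\cite{Ox}.
\item[(3)] A continuous real-valued function on a product of lines depends on countably many coordinates, because the factors are separable~\cite{RS}.
\item[(4)] The space $\cS$ is strong Choquet, and this property passes to products and to nonempty $G_\delta$ subspaces~\cite[8.16]{Ke}. So every $G_\delta$ subspace of $\cS^\omega$ is Baire, and every $G_\delta$-line is hereditarily Baire.
\item[(5)] If $\kappa$ is infinite and $X$ is a factor of $Y^\kappa$, then $X\times Y^\kappa\approx X^\kappa\times Y^\kappa\approx Y^\kappa$. Indeed, $Y^\kappa\approx X\times Z$ implies $Y^\kappa\approx X^\kappa\times Z^\kappa$.\qed
\end{itemize}
\end{rema}

We also need two published theorems.

\begin{teo}[{Medini \cite[Proposition 24]{Med}}]\label{teo.medini}
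Let $X$ be a zero-dimensional first-countable Tychonoff space with at least two points. If $X$ has an isolated point, or if $X^\omega$ is homeomorphic to a proper clopen subset of itself, then $X^\omega$ is h-homogeneous.
\end{teo}

\begin{teo}[{Kechris, Louveau, Woodin; see \cite[21.22]{Ke}}]\label{teo.klw}
Let $M,N\subseteq\R$ be disjoint and let $M$ be analytic. If no $F_\sigma$ set contains $M$ and misses $N$, then there is a Cantor set $C\subseteq M\cup N$ such that $C\cap N$ is countable and dense in $C$.
\end{teo}

Lemmas that appear without proof in Sections~\ref{sect.unique}--\ref{sect.class} are proved in Section~\ref{sect.proofs}.

\section{Uniqueness of the factors of a product}\label{sect.unique}

We regard a homeomorphism between two products as a single space with two sets of coordinates.

\begin{nota}
A \textbf{coordinate system} on a space $W$ is a family of maps $\langle x_i\colon W\to X_i\rangle_{i\in I}$ such that every $X_i$ is a Baire line and $w\mapsto\langle x_i(w)\rangle_{i\in I}$ is a homeomorphism of $W$ onto $\prod_{i\in I}X_i$.
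\end{nota}

\begin{lemm}\label{lem.rigid}
Let $\langle x_i\colon W\to X_i\rangle_{i\in I}$ and $\langle y_j\colon W\to Y_j\rangle_{j\in J}$ be coordinate systems. Let $i\in I$, let $F$ be a crowded Baire subspace of $X_i$, and let $U$ be an open set that meets $P\coloneqq x_i^{-1}[F]$. Then there are $j\in J$ and an open $O\subseteq U$ that meets $P$ such that
\begin{equation}\label{eq.sign}
\sgn\big(x_i(w')-x_i(w)\big)=\sgn\big(y_j(w')-y_j(w)\big)\tag{$*$}
\end{equation}
for all $w\in O\cap P$ and $w'\in O$.
\end{lemm}

\begin{teo}\label{teo.unique}
Let $X_i$ \textup($i\in I$\textup) and $Y_j$ \textup($j\in J$\textup) be crowded Baire lines, let $\mu,\nu$ be cardinals, and suppose that
\[
\omega^\mu\times\prod_{i\in I}X_i\ \approx\ \omega^\nu\times\prod_{j\in J}Y_j .
\]
Then there is a bijection $\sigma\colon I\to J$ such that, for each $i\in I$, some nonempty open subset of $X_i$ is homeomorphic to an open subset of $Y_{\sigma(i)}$.
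\end{teo}

\begin{proof}
We have a space $W$ with two coordinate systems. One consists of maps $x_i$, $i\in I$, and the other of maps $y_j$, $j\in J$, each together with some maps onto $\omega$. For $i\in I$ and $j\in J$, let $O_{ij}$ be the union of all open sets $O$ such that \eqref{eq.sign} holds for all $w,w'\in O$.

Fix $i\in I$. The map $x_i$ is not constant on any nonempty open set. So when Lemma~\ref{lem.rigid} is applied to $F=X_i$, the coordinate it gives is not one of the maps onto $\omega$. Hence $\bigcup_{j}O_{ij}$ is dense in $W$. If $j\ne j'$, then $O_{ij}\cap O_{ij'}=\varnothing$. Otherwise $y_j$ and $y_{j'}$ would have the same fibres on a nonempty open set, whereas inside any such set we can change $y_j$ and keep $y_{j'}$ fixed. The same statements hold with $I$ and $J$ interchanged.

Consider the bipartite graph in which $i$ and $j$ are adjacent iff $O_{ij}\neq\varnothing$. By the countable chain condition all its vertices have countable degree, so its components are countable. Let $I'\subseteq I$ and $J'\subseteq J$ form a component. Since $W$ is Baire, some point $w$ lies in $\bigcup_jO_{ij}$ for every $i\in I'$ and in $\bigcup_iO_{ij}$ for every $j\in J'$. Then $\{\langle i,j\rangle\in I'\times J':w\in O_{ij}\}$ is a bijection of $I'$ onto $J'$. Choose one such bijection for each component, and let $\sigma$ be their union.

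If $j=\sigma(i)$, then on some nonempty open set $O$ the continuous open maps $x_i$ and $y_j$ have the same fibres. Therefore the open sets $x_i[O]$ and $y_j[O]$ are homeomorphic.
\end{proof}

\section{Description of the factors of an infinite power}\label{sect.factors}

Theorem~\ref{teo.unique} sees only the open subsets of a line. To get complete invariants we also look at each closed crowded subset, and record both its order type and the places at which the rest of the line is inserted into it.

\begin{nota}\mbox{}
\begin{itemize}
\item A \textbf{scale} is a strictly increasing right-continuous function $e\colon\R\to\R$. We write $e(u-)$ for its left limit at $u$ and put
\[
\gap_e(u)\coloneqq[e(u-),e(u)),\qquad \jumps(e)\coloneqq\{u:\gap_e(u)\ne\varnothing\},
\]
and $\hull(e)\coloneqq(\inf e,\sup e)$.
\item A \textbf{pattern} is a pair $\langle A,D\rangle$, where $A\subseteq\R$ is dense and $D\subseteq\R$ is countable.
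\item A \textbf{piece} of $\langle A,D\rangle$ is a pattern $\langle\theta^{-1}[A],\theta^{-1}[D]\rangle$, where $\theta$ is an increasing bijection of $\R$ onto an interval.
\item A line $X$ \textbf{shows} a pattern $\langle A,D\rangle$ \textbf{along} a scale $e$ iff
\[
A=e^{-1}[X]\qquad\text{and}\qquad D=\{u:X\cap\gap_e(u)\neq\varnothing\}.
\]
It \textbf{shows} the pattern iff it does so along some scale.
\item $X\preceq Y$ iff every pattern shown by $X$ has a piece shown by $Y$.
\end{itemize}
\end{nota}

\begin{rema}\label{rem.scale}\mbox{}
\begin{itemize}
\item[(1)] A scale $e$ is a topological embedding of $\cS$ into $\cS$, and $\hull(e)$ is the disjoint union of $e[\R]$ and the gaps of $e$. If $X$ shows $\langle A,D\rangle$ along $e$, then $e[A]$ is a crowded subset of $X$. So a discrete line shows no pattern.
\item[(2)] Suppose that $X$ shows $\langle B,E\rangle$ along $e$, and $\theta$ is a scale such that $\theta^{-1}[B]$ is dense. Then $X$ shows $\langle\theta^{-1}[B],\,\theta^{-1}[E]\cup\jumps(\theta)\rangle$ along $e\circ\theta$. In particular, $X$ shows all pieces of $\langle B,E\rangle$.
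\item[(3)] If $F$ is a closed crowded subset of a line $X$, then $X$ shows some pattern $\langle A,D\rangle$ along a scale $e$ such that $e[A]=F\cap\hull(e)$.
\item[(4)] Every countable $D\subseteq\R$ equals $\jumps(e)$ for some scale $e$ with $\hull(e)=\R$. The range of such a scale is closed in $\cS$.
\end{itemize}
\end{rema}

\begin{proof}
Part (1) is immediate. In (2), if $u\notin\jumps(\theta)$, then $\gap_{e\circ\theta}(u)=\gap_e(\theta(u))$. Otherwise $\gap_{e\circ\theta}(u)$ contains $e(b)$ for every $b\in B\cap(\theta(u-),\theta(u))$.

For (3), note that the closure of $F$ in $\R$ is perfect, so it is the support of an atomless probability measure. Let $\pi$ be the distribution function of this measure, let $\lambda\colon\R\to(0,1)$ be an increasing bijection, and put $e(u)\coloneqq\max\pi^{-1}(\lambda(u))$. Then $e$ is a scale, and a point $x\in\hull(e)$ is a value of $e$ iff $F$ meets $(x,x+\varepsilon)$ for all $\varepsilon>0$. As $F$ is crowded and closed in $X$, we get $X\cap e[\R]=F\cap\hull(e)$, and $e^{-1}[F]$ is dense.

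For (4), enumerate $D$ as $\{d_n\}$ and put $e(u)\coloneqq u+\sum\{2^{-n}:d_n\le u\}$.
\end{proof}

The first of the next two lemmas is derived from Lemma~\ref{lem.rigid} and extracts patterns from a homeomorphism. The second builds a homeomorphism from a pattern.

\begin{lemm}\label{lem.transfer}
Let $X_i$ \textup($i\in I$\textup) and $Y_j$ \textup($j\in J$\textup) be Baire lines with $\prod_iX_i\approx\prod_jY_j$. If one of the lines $X_i$ is hereditarily Baire, then every pattern shown by it has a piece shown by some $Y_j$.
\end{lemm}

\begin{lemm}\label{lem.glue}
Let $X,Y$ be lines and let $W$ be a nonempty space with $W\approx W^\omega$.
\begin{itemize}
\item[\textup{(1)}] Suppose that $X$ and $Y$ show the same pattern $\langle A,D\rangle$ along $e$ and $g$ respectively, and $(X\cap\gap_e(u))\times W\approx(Y\cap\gap_g(u))\times W$ for all $u\in D$. Then
\[(X\cap\hull(e))\times W\approx(Y\cap\hull(g))\times W.\]
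\item[\textup{(2)}] Suppose that sequences $\langle p_n\rangle$ and $\langle q_n\rangle$ strictly decrease to $p\in X$ and $q\in Y$, and $(X\cap[p_{n+1},p_n))\times W\approx(Y\cap[q_{n+1},q_n))\times W$ for all $n\in\omega$. Then
\[(X\cap[p,p_0))\times W\approx(Y\cap[q,q_0))\times W.\]
\end{itemize}
\end{lemm}

We shall apply the following lemma twice: once when $W$ is an infinite power, and once when $W$ is a single point.

\begin{lemm}\label{lem.absorb}
Let $X\preceq Y$ be lines, $Y$ not discrete, and let $W$ be a nonempty space with $W\approx W^\omega$. Suppose that $T\coloneqq Y\times W$ is h-homogeneous and $\omega\times T\approx T$. If $X$ is crowded or $W\approx T$, then $X\times W\approx T$.
\end{lemm}

\begin{proof}
Call a line $V$ \emph{good} iff $V\times W\approx T$. By the assumptions on $T$, nonempty clopen subsets of good lines are good, and so is a line that is a countable topological sum of good lines. Hence nonempty open subsets of good lines, in particular of $Y$, are good. Let $U$ be the union of all good open subsets of $X$. By the Lindel\"of property, $U$ is a countable sum of good lines, so all nonempty open subsets of $U$ are good. Suppose that $F\coloneqq X\setminus U$ is nonempty. To get a contradiction, we find a good open subset of $X$ that meets $F$.

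Assume first that $F$ has an isolated point $p$. If $p$ is isolated in $X$, then $W\approx T$, so $\{p\}$ is good. Otherwise choose points $p_n\in X$ that strictly decrease to $p$, with $X\cap(p,p_0)\subseteq U$. Choose also points $q_n\in Y$ that strictly decrease to some $q\in Y$. By (2) of Lemma~\ref{lem.glue}, the set $X\cap[p,p_0)$ is good.

Now assume that $F$ is crowded, and take $e$ and $\langle A,D\rangle$ from (3) of Remark~\ref{rem.scale}. After passing to a piece, we may assume that $Y$ shows $\langle A,D\rangle$ too. For $u\in D$, the set $X\cap\gap_e(u)$ is a nonempty open subset of $U$, so it is good. By (1) of Lemma~\ref{lem.glue}, the set $X\cap\hull(e)$ is good.
\end{proof}

\begin{teo}\label{teo.criterion}
Let $X,Y$ be non-discrete hereditarily Baire lines and let $\kappa$ be an infinite cardinal. Then
\begin{itemize}
\item[\textup{(1)}] $X$ is a factor of $(\omega\times Y)^\kappa$ iff $X\preceq Y$;
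\item[\textup{(2)}] $(\omega\times X)^\kappa\approx(\omega\times Y)^\kappa$ iff $X\preceq Y$ and $Y\preceq X$.
\end{itemize}
\end{teo}

\begin{proof}
If $X$ is a factor of $(\omega\times Y)^\kappa$, then $X\times(\omega\times Y)^\kappa\approx(\omega\times Y)^\kappa$ by (5) of Remark~\ref{rem.facts}. Since $\omega$ shows no pattern, Lemma~\ref{lem.transfer} gives $X\preceq Y$.

Conversely, let $X\preceq Y$ and $W\coloneqq(\omega\times Y)^\omega$. Then $W\approx Y\times W\approx\omega\times W$, and $W$ is h-homogeneous by Theorem~\ref{teo.medini}. By Lemma~\ref{lem.absorb}, $X$ is a factor of $W$, and hence of $(\omega\times Y)^\kappa$.

Part (2) follows: if $X\preceq Y\preceq X$, then both powers are homeomorphic to $(\omega\times X\times Y)^\kappa$ by (5) of Remark~\ref{rem.facts}.
\end{proof}

\section{Classification of the powers of $G_\delta$-lines}\label{sect.class}

In this section we compute the relation $\preceq$ on $G_\delta$-lines and obtain the main result, Theorem~\ref{teo.main}.

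\begin{nota}\mbox{}
\begin{itemize}
\item A \textbf{$G_\delta$-pattern} is a pattern $\langle A,D\rangle$ such that $A$ is $G_\delta$ in $\cS$. Its \textbf{rank} is the least $r$ for which the condition (R$r$) below holds:
\begin{itemize}
\item[(R1)] $A=\R$;
\item[(R2)] $A\cup D=\R$;
\item[(R3)] $\R\setminus A$ is countable;
\item[(R4)] $A\setminus D$ is $G_\delta$ in $\R$;
\item[(R5)] $A$ is $G_\delta$ in $\cS$.
\end{itemize}
\item A \textbf{uniform pattern} is a $G_\delta$-pattern all of whose pieces have the same rank.
\end{itemize}
\end{nota}

\begin{rema}\label{rem.uniform}
A $G_\delta$-line shows only $G_\delta$-patterns. For such patterns, each of the conditions (R1)--(R5) implies the later ones and is inherited by pieces. A piece of least rank is uniform. So every $G_\delta$-pattern has a uniform piece $\langle A,D\rangle$ in which $D$ is empty or dense. If $D$ is empty, then the rank is not $2$.\qed
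\end{rema}

\begin{exam}\label{example}
Fix pairwise disjoint Cantor sets $C_n$, $n\in\omega$, such that every interval contains one of them. Let $C_n^-$ be $C_n$ without its right-isolated points; this set is closed in $\cS$. Put
\[
\cL_1\coloneqq\cS,\qquad\cL_3\coloneqq\cI,\qquad
\cL_4\coloneqq\cS\setminus\bigcup_nC_n,\qquad\cL_5\coloneqq\cS\setminus\bigcup_nC_n^-.
\]
For $r\in\{1,3,4,5\}$, the pair $\langle\cL_r,\varnothing\rangle$ is a uniform pattern of rank $r$. For $r=5$ this is because $\cL_5\cap C_n$ is countable and dense in $C_n$, and so is not $G_\delta$ in $\R$.
\end{exam}

The following two lemmas say that a uniform pattern is unique when $D$ is empty, and that it is universal for the patterns with dense $D$ and no greater rank. For $r=3$ the first one is Cantor's theorem on countable dense sets; the case $r=4$ is classical as well.

\begin{lemm}\label{lem.uniq}
If $\langle A,\varnothing\rangle$ is a uniform pattern of rank $r$, then $\theta[A]=\cL_r$ for some automorphism~$\theta$.
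\end{lemm}

\begin{lemm}\label{lem.univ}
A line that shows a uniform pattern of rank $r$ shows every $G_\delta$-pattern $\langle A,D\rangle$ of rank at most $r$ in which $D$ is dense.
\end{lemm}

\begin{rema}\label{rem.homog}
Let $\cL$ be one of the lines $\cL_r$. Then $\omega\times\cL\approx\cL$, and every nonempty open subset of $\cL$ is homeomorphic to $\cL$.
\end{rema}

\begin{proof}
By Lemma~\ref{lem.uniq}, for each interval $(a,b)$, some increasing bijection of $(a,b)$ onto $\R$ carries $\cL\cap(a,b)$ onto $\cL$. So all sets $\cL\cap[a,b)$ with $a\in\cL$ and $a<b$ are homeomorphic to one space $M$. Cutting at points of $\cL$, we see that both $\cL$ and $M$ are homeomorphic to $\omega\times M$. Thus every nonempty set $\cL\cap[a,b)$, and every nonempty countable sum of such sets, is homeomorphic to~$\cL$.
\end{proof}

\begin{nota}
Let $X$ be an uncountable $G_\delta$-line. It has a closed crowded subset, so it shows a uniform pattern. We put
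\begin{itemize}
\item $\rank(X)\coloneqq$ the greatest rank of a uniform pattern shown by $X$;
\item $\types(X)\coloneqq\big\{r\in\{1,3,4,5\}:X\text{ shows }\langle\cL_r,\varnothing\rangle\big\}$.
\end{itemize}
\end{nota}

By Lemma~\ref{lem.uniq}, $\types(X)$ is the set of ranks of the uniform patterns $\langle A,\varnothing\rangle$ shown by $X$. In topological terms, $r\in\types(X)$ iff $X$ has an open subset homeomorphic to $\cL_r$. Indeed, if $X$ shows $\langle\cL_r,\varnothing\rangle$ along $e$, then $X\cap\hull(e)=e[\cL_r]$. Conversely, an open copy of $\cL_r$ in $X$ shows a piece of $\langle\cL_r,\varnothing\rangle$ by Lemma~\ref{lem.transfer}, and then $X$ shows a smaller piece.

\begin{lemm}\label{lem.realize}\mbox{}
\begin{itemize}
\item[\textup{(1)}] $\rank(\cL_r)=r$ and $\types(\cL_r)=\{r\}$ for $r\in\{1,3,4,5\}$.
\item[\textup{(2)}] If $1\le r\le5$ and $\Sigma\subseteq\{1,3,4,5\}\cap[1,r]$, then there is an uncountable $G_\delta$-line $X$ with $\rank(X)=r$ and $\types(X)=\Sigma$.
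\end{itemize}
\end{lemm}

\begin{lemm}\label{lem.main}
Let $X,Y$ be uncountable $G_\delta$-lines. Then
\begin{itemize}
\item[\textup{(1)}] $X\preceq Y$ iff $\rank(X)\le\rank(Y)$ and $\types(X)\subseteq\types(Y)$;
\item[\textup{(2)}] $X^\kappa\approx(\omega\times X)^\kappa$ for every infinite $\kappa$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) The condition is necessary, because a piece of a uniform pattern is uniform of the same rank. Suppose that the condition holds. A pattern shown by $X$ has a uniform piece $\langle A,D\rangle$ with $D$ empty or dense. If $D$ is empty, then the rank of this piece belongs to $\types(X)\subseteq\types(Y)$, and $Y$ shows the piece by Lemma~\ref{lem.uniq}. If $D$ is dense, then $Y$ shows it by Lemma~\ref{lem.univ}.

(2) If $X$ is crowded, then (3) of Remark~\ref{rem.scale}, applied to $F=X$, gives a pattern with $D=\varnothing$. So $\types(X)\ne\varnothing$. By Remark~\ref{rem.homog}, $X$ then has a clopen copy of some $\cL_r$, and hence $X$ is homeomorphic to a proper clopen subset of itself. Thus Theorem~\ref{teo.medini} applies whether or not $X$ is crowded, and $X^\omega$ is h-homogeneous. The space $X$ is zero-dimensional, Lindel\"of and not compact, so it is a sum of nonempty clopen sets $V_n$, $n\in\omega$. Hence $X^\omega\approx\bigoplus_n(V_n\times X^\omega)\approx\omega\times X^\omega$. It remains to raise both sides to the power $\kappa$.
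\end{proof}

\begin{teo}\label{teo.main}
Let $\kappa$ be an infinite cardinal.
\begin{itemize}
\item[\textup{(1)}] If $X$ and $Y$ are uncountable $G_\delta$-lines, then
\[
X^\kappa\approx Y^\kappa\quad\text{iff}\quad\rank(X)=\rank(Y)\ \text{ and }\ \types(X)=\types(Y).
\]
\item[\textup{(2)}] Up to homeomorphism, there are exactly $35$ spaces $X^\kappa$ with $X$ a nonempty $G_\delta$ subspace of the Sorgenfrey line.
\end{itemize}
\end{teo}

\begin{proof}
Part (1) follows from Lemma~\ref{lem.main} and Theorem~\ref{teo.criterion}.

We always have $\types(X)\subseteq\{1,3,4,5\}\cap[1,\rank(X)]$, and by Lemma~\ref{lem.realize} there is no other restriction on the invariants. So the uncountable $G_\delta$-lines of ranks $1,\dots,5$ have $2+2+4+8+16=32$ different powers.

A countable $G_\delta$-line $X$ is metrizable and hereditarily Baire, hence scattered, hence Polish. By the theorems of Brouwer and of Alexandrov and Urysohn~\cite[7.4, 7.7]{Ke}, the space $X^\omega$ is a point if $X$ is a point, is homeomorphic to $2^\omega$ if $X$ is compact and not a point, and is homeomorphic to $\omega^\omega$ otherwise. This gives three different powers: a point, $2^\kappa$, and $\omega^\kappa$. They are products of discrete lines, so by Lemma~\ref{lem.transfer} they differ from the previous $32$.
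\end{proof}

Next we classify the products from which we started.

\begin{coro}\label{cor.products}
The topology of the space $\omega^\mu\times\cS^{\kappa_1}\times\cI^{\kappa_3}\times\cL_4^{\kappa_4}\times\cL_5^{\kappa_5}$ determines the cardinals $\kappa_1,\kappa_3,\kappa_4,\kappa_5$. In particular, $\cS^\kappa\not\approx\cI^\lambda$ for all cardinals $\kappa,\lambda\ge1$. The countable products of copies of $\omega^\omega$, $\cS$, and $\cI$ are, without repetition, the spaces
\[
\cS^m\times\cI^n\quad(m,n\le\omega)\qquad\text{and}\qquad\omega^\omega\times\cS^m\times\cI^n\quad(m,n<\omega).
\]
\end{coro}

\begin{proof}
By Theorem~\ref{teo.main} and (1) of Lemma~\ref{lem.realize}, the four lines $\cL_r$ are pairwise non-homeomorphic. By Remark~\ref{rem.homog}, no two of them have homeomorphic nonempty open subsets. So Theorem~\ref{teo.unique} gives the first assertion. If $m+n$ is infinite, then $\omega^\omega\times\cS^m\times\cI^n\approx\cS^m\times\cI^n$ by Remark~\ref{rem.homog}. If $m+n$ is finite, then only the first of these two spaces has an uncountable compact subset.
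\end{proof}

\begin{coro}\label{cor.roots}
Let $\cL$ be one of the lines $\cS,\cI,\cL_4,\cL_5$. Every crowded line $X$ that is a factor of some power of $\cL$ is homeomorphic to $\cL$. In particular, for a crowded line $X$ and $\kappa\ge1$, we have $X^\kappa\approx\cL^\kappa$ iff $X\approx\cL$.
\end{coro}

\begin{proof}
Let $X$ be a factor of $\cL^\kappa$; we may assume that $\kappa$ is infinite. The projection onto $X$ has a continuous section and depends on countably many coordinates. So there are continuous maps $s\colon X\to\cL^\omega$ and $p\colon\cL^\omega\to X$ such that $p\circ s$ is the identity. Then $X$ is homeomorphic to $\{w\in\cL^\omega:s(p(w))=w\}$. This set is $G_\delta$ in $\cL^\omega$, since it is defined by countably many equations between continuous real-valued functions. Closed subsets of $X$ are $G_\delta$ in $X$, so $X$ is hereditarily Baire by (4) of Remark~\ref{rem.facts}.

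Now $X\preceq\cL$ by Theorem~\ref{teo.criterion}. By Remark~\ref{rem.homog}, we may apply Lemma~\ref{lem.absorb} with $Y=\cL$ and a one-point space $W$. It gives $X\approx\cL$.
\end{proof}

Finally, we determine which of the $35$ countable powers have a Lusin $\pi$-base. For $\cS^\omega$ and $\cI^\omega$ this was done in~\cite{P2}.

\begin{lemm}\label{lem.lusin}
If $X$ is a $G_\delta$-line, then $X^\omega\times\omega^\omega$ has a Lusin $\pi$-base.
\end{lemm}

\begin{coro}\label{cor.lusin}
The countable power of a $G_\delta$-line $X$ has a Lusin $\pi$-base iff $X$ is not compact. So exactly $33$ of the $35$ countable powers have a Lusin $\pi$-base.
\end{coro}

\begin{proof}
A compact space has no infinite partition into nonempty open sets. If $X$ is not compact, then $X^\omega\approx X^\omega\times\omega^\omega$: for uncountable $X$ by Lemma~\ref{lem.main}, and for countable $X$ because $X^\omega\approx\omega^\omega$.
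\end{proof}

\section{Proofs of Lemmas}\label{sect.proofs}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.rigid}}}]
We look for a coordinate $y_j$ that orders points in the same way as $x\coloneqq x_i$ does, near some point of $P=x^{-1}[F]$. The space $P$ is Baire by (2) of Remark~\ref{rem.facts}. We assume that $I\cap J=\varnothing$ and use the following notation.
\begin{itemize}
\item For $t\in X_i$, the point $w[t]$ has $x(w[t])=t$ and $x_l(w[t])=x_l(w)$ for all $l\in I\setminus\{i\}$.
\item For $K\subseteq J$, we write $w\le_Kw'$ iff $y_k(w)\le y_k(w')$ for all $k\in K$. For $L\subseteq I$, the relation $\le_L$ is defined in the same way from the maps $x_l$.
\item The point $w\vee w'$ has $y_k(w\vee w')=\max\{y_k(w),y_k(w')\}$ for all $k\in J$. Note that $\max\colon\cS^2\to\cS$ is continuous.
\item An \emph{$x$-box} (a \emph{$y$-box}) is a subset of $W$ that corresponds to a basic open set of the first (the second) product.
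\end{itemize}
We begin with $O\coloneqq U$. To \emph{shrink} $O$ is to replace it with an open subset that still meets $P$.

\smallskip
\emph{Step 1.} Let $f\colon W\to\cS$ be continuous. We claim that we can shrink $O$ and find a finite $K\subseteq J$ so that $f(w)\le f(w')$ whenever $w\in O\cap P$, $w'\in O$, and $w\le_Kw'$.

The map $f$ depends only on the coordinates in a countable set $J_0\subseteq J$. For finite $K\subseteq J_0$ and $q\in\Q^K$, put
\begin{align*}
V_{K,q}&\coloneqq\{w\in W:y_k(w)<q_k\text{ for all }k\in K\},\\
E_{K,q}&\coloneqq\{w\in V_{K,q}:f(w)\le f(w')\text{ for all }w'\in V_{K,q}\text{ with }w\le_Kw'\}.
\end{align*}
For each $w$, the set $\{w':f(w')\ge f(w)\}$ is a neighbourhood of $w$. So the countably many sets $E_{K,q}$ cover $W$.

These sets are closed. Indeed, let a net of points $v\in E_{K,q}$ converge to $w$. Then $w\in V_{K,q}$, because $V_{K,q}$ is clopen. Suppose that $w\le_Kw'\in V_{K,q}$. Let $v'$ have the coordinates of $v\vee w'$ on $K$ and the coordinates of $w'$ on $J\setminus K$. Then $v\le_Kv'\in V_{K,q}$, so $f(v)\le f(v')$. Since $v'$ converges to $w'$, we get $f(w)\le f(w')$.

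As $P$ is Baire, we can shrink $O$ so that $O\cap P\subseteq E_{K,q}$ and $O\subseteq V_{K,q}$ for some $K$ and $q$. This proves the claim. The same argument works for the coordinate system indexed by $I$.

\smallskip
\emph{Step 2.} Apply Step 1 to $x$, getting a finite $K\subseteq J$. Then apply it to each $y_k$ with $k\in K$, getting a finite $L\subseteq I$, and then to each $x_l$ with $l\in L$. Now, for all $w\in O\cap P$ and $w'\in O$,
\begin{itemize}
\item[(A1)] if $w\le_Kw'$, then $x(w)\le x(w')$;
\item[(A2)] if $w\le_Lw'$, then $w\le_Kw'$;
\item[(A3)] if $w\le_Jw'$, then $w\le_Lw'$.
\end{itemize}
For $k\in K$, let $G_k$ be the set of $w\in O\cap P$ such that $x(w)$ lies in the closure in $\cS$ of
\[\{s\in F:y_k(w[s])>y_k(w)\}.\]
Let $w\in O\cap P$. Since $F$ is crowded, there are $s_n\in F$ that strictly decrease to $x(w)$, with $w[s_n]\in O$. By (A1), the relation $w[s_n]\le_Kw$ fails for every $n$. So $w\in G_k$ for some $k\in K$. Thus finitely many sets $G_k$ cover $O\cap P$. We fix $j\in K$ and shrink $O$ so that $G_j\cap O$ is dense in $O\cap P$.

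\smallskip
\emph{Step 3.} We show that, for all $w\in O\cap P$ and $w'\in O$,
\begin{itemize}
\item[(A4)] if $w\le_Jw'$ and $y_j(w)=y_j(w')$, then $x(w)=x(w')$.
\end{itemize}
First let $w\in G_j$. We have $x(w)\le x(w')$ by (A1). If this inequality is strict, then there is $s\in F$ such that $s<x(w')$, $w[s]\in O$, and $y_j(w[s])>y_j(w)$. By (A3) we have $w\le_Lw'$, and hence $w[s]\le_Lw'$. Then (A2) gives $y_j(w[s])\le y_j(w')=y_j(w)$, a contradiction.

In the general case, let a net of points $v\in G_j\cap O$ converge to $w$. Let $v'$ have $y_j(v')=y_j(v)$ and the coordinates of $v\vee w'$ on $J\setminus\{j\}$. Then $v\le_Jv'$, and $v'$ converges to $w'$. So eventually $v'\in O$ and $x(v)=x(v')$. In the limit we get (A4).

\smallskip
\emph{Step 4.} Shrink $O$ to a $y$-box; it is then closed under $\vee$. Let $w,w'\in O\cap P$ and $y_j(w)\le y_j(w')$. By (A1) and (A4),
\[x(w)\le x(w\vee w')=x(w').\]
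If $y_j(w)<y_j(w')$, then we can apply this with $w[s]$ in place of $w$, where $s\in F$ is slightly greater than $x(w)$. We get $x(w)<s\le x(w')$. Therefore
\begin{itemize}
\item[(A5)] \eqref{eq.sign} holds for all $w,w'\in O\cap P$.
\end{itemize}

\emph{Step 5.} It remains to treat the points $w'\notin P$. Fix $w_0\in O\cap P$ and put $t_0\coloneqq x(w_0)$. Choose $t_1\in F$ such that $t_1>t_0$ and $w_0[t]\in O$ for all $t\in X_i\cap[t_0,t_1]$. Put $w_1\coloneqq w_0[t_1]$ and
\[
O'\coloneqq\{w\in O:\ t_0\le x(w)<t_1\ \text{ and }\ w_1\le_{K\setminus\{j\}}w\}.
\]
This set is open. Consider the point that has the coordinate $y_j(w_0)$ at $j$ and the coordinates of $w_0\vee w_1$ on $J\setminus\{j\}$. It lies in the $y$-box $O$, and $x$ takes the value $t_0$ on it by (A4). So it lies in $O'\cap P$. Let $O''\subseteq O'$ be an $x$-box that meets $P$. We show that $O''$ is as required.

Let $w\in O''\cap P$, $w'\in O''$, and $t\coloneqq x(w)$. Suppose that $y_j(w)\le y_j(w')$. We have $y_j(w_0[t])=y_j(w)$ by (A5), and $w_0[t]\le_Kw_1\le_{K\setminus\{j\}}w'$ by (A2) and the definition of $O'$. So $w_0[t]\le_Kw'$, and (A1) gives $t\le x(w')$. Conversely, suppose that $t\le x(w')$. Since $w'[t]\in O''\cap P$, we get $y_j(w)=y_j(w'[t])\le y_j(w')$ from (A5) and (A2). Thus
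\[
x(w)\le x(w')\quad\text{iff}\quad y_j(w)\le y_j(w').
\]
Suppose that one of these two inequalities is strict. Then it remains true with $w[s]$ in place of $w$, where $s\in F$ is slightly greater than $t$, and so both inequalities hold for $w[s]$. By (A5), both $x$ and $y_j$ are strictly greater at $w[s]$ than at $w$. So both inequalities are strict for $w$, and \eqref{eq.sign} follows.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.transfer}}}]
Let the hereditarily Baire line $X=X_i$ show $\langle A,D\rangle$ along $e$. We need a piece of this pattern that is shown by some $Y_j$.

The set $F\coloneqq e[A\cap[0,1)]$ is crowded and closed in $X$, so it is Baire. Take $j$ and $O$ from Lemma~\ref{lem.rigid}, put $Y\coloneqq Y_j$, and fix $w_0\in O$ with $x_i(w_0)=e(u_0)\in F$. For $t\in X$, let $w_0[t]$ be as in the previous proof. For $v\in Y$, let $w_0\langle v\rangle$ be the point obtained from $w_0$ by changing the coordinate $y_j$ to $v$ and keeping the other coordinates $y_k$. Define continuous maps $\varphi\colon X\to Y$ and $\psi\colon Y\to X$ by
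\[
\varphi(t)\coloneqq y_j(w_0[t]),\qquad\psi(v)\coloneqq x_i(w_0\langle v\rangle).
\]
Choose $u_1\in A\cap(u_0,1)$ so close to $u_0$ that $w_0[t]$ and $w_0\langle v\rangle$ lie in $O$ for all
\[
t\in X\cap[e(u_0),e(u_1)]\qquad\text{and}\qquad v\in Y\cap[\varphi(e(u_0)),\varphi(e(u_1))].
\]
Below, $a$ ranges over $A\cap[u_0,u_1]$, and $g(a)\coloneqq\varphi(e(a))$. For all such $t$, $v$, and $a$, equation \eqref{eq.sign} with $w=w_0[e(a)]$ gives
\begin{itemize}
\item[(B1)] $\sgn(t-e(a))=\sgn(\varphi(t)-g(a))$;
\item[(B2)] $\sgn(\psi(v)-e(a))=\sgn(v-g(a))$.
\end{itemize}
The function $g$ is right-continuous. It is strictly increasing by (B1), and $\psi(g(a))=e(a)$ by (B2). The formula $g(u)\coloneqq\inf\{g(a):a>u\}$ extends $g$ to a strictly increasing right-continuous function on $[u_0,u_1)$. Fix $u\in(u_0,u_1)$. Then
\begin{itemize}
\item[(B3)] $g(u)\in Y$ iff $u\in A$.
\end{itemize}
Indeed, if $u\in A$, then $g(u)$ is a value of $\varphi$. If $g(u)\in Y$, let $a$ decrease to $u$. Then $g(a)$ converges to $g(u)$ in $Y$, so $e(a)=\psi(g(a))$ converges to $\psi(g(u))$. Hence $e(u)=\psi(g(u))\in X$. Next,
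\begin{itemize}
\item[(B4)] $Y\cap\gap_g(u)\ne\varnothing$ iff $u\in D$.
\end{itemize}
Indeed, let $t\in X\cap\gap_e(u)$. By (B1), $\varphi(t)>g(a)$ for $a<u$ and $\varphi(t)<g(a)$ for $a\ge u$. So $g(u-)\le\varphi(t)\le g(u)$. The second inequality is strict: if $u\in A$, take $a=u$; if $u\notin A$, then $g(u)\notin Y$ by (B3). Thus $\varphi(t)\in Y\cap\gap_g(u)$. In the same way, (B2) shows that $\psi$ maps $Y\cap\gap_g(u)$ into $X\cap\gap_e(u)$.

Let $\theta\colon\R\to(u_0,u_1)$ be an increasing bijection. By (B3) and (B4), $Y$ shows $\langle\theta^{-1}[A],\theta^{-1}[D]\rangle$ along $g\circ\theta$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.glue}}}]
We must combine countably many given homeomorphisms into one. We replace $W$ with $W^\omega$ and let each of them act on its own coordinate.

(1) Enumerate $D$ without repetition as $u_0,u_1,\dots$\,. Put $X_n\coloneqq X\cap\gap_e(u_n)$ and $Y_n\coloneqq Y\cap\gap_g(u_n)$, and fix homeomorphisms $h_n\colon X_n\times W\to Y_n\times W$. The set $X\cap\hull(e)$ is the disjoint union of $e[A]$ and the sets $X_n$, and likewise for $Y$. Define a bijection
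\[H\colon(X\cap\hull(e))\times W^\omega\to(Y\cap\hull(g))\times W^\omega\]
as follows:
\begin{itemize}
\item[\ding{226}] $H(e(a),w)\coloneqq\langle g(a),w\rangle$ for $a\in A$;
\item[\ding{226}] $H(x,w)\coloneqq\langle y,w'\rangle$ for $x\in X_n$, where $\langle y,w'_n\rangle=h_n(x,w_n)$ and $w'_k=w_k$ for $k\ne n$.
\end{itemize}
The map $H$ is continuous on each open set $X_n\times W^\omega$. Let $a\in A$ and $m\in\omega$. If $b>a$ is close to $a$, then $(a,b]$ contains no $u_n$ with $n<m$. The set $X\cap[e(a),e(b))$ consists of $e[A\cap[a,b)]$ and the sets $X_n$ with $u_n\in(a,b]$. So $H$ maps $(X\cap[e(a),e(b)))\times W^\omega$ into $[g(a),g(b))\times W^\omega$ and does not change $w_0,\dots,w_{m-1}$ there. Since $g$ is right-continuous, $H$ is continuous at every point $\langle e(a),w\rangle$. By symmetry, $H^{-1}$ is continuous.

(2) Put $X_n\coloneqq X\cap[p_{n+1},p_n)$ and $Y_n\coloneqq Y\cap[q_{n+1},q_n)$. Define $H$ on $X_n\times W^\omega$ as above, and let $H(p,w)\coloneqq\langle q,w\rangle$. Then $H$ maps $(X\cap[p,p_m))\times W^\omega$ into $[q,q_m)\times W^\omega$ and does not change $w_0,\dots,w_{m-1}$ there. We conclude as before.
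\end{proof}

Lemmas~\ref{lem.uniq} and~\ref{lem.univ} rest on a version of Cantor's back-and-forth argument in which compact sets take the place of finite ones.

\begin{nota}
Let $\rho\subseteq\R\times\R$.
\begin{itemize}
\item A set $K\subseteq\R$ is \textbf{$\rho$-movable} iff it is compact and nowhere dense and, for every interval $J$, there is a continuous strictly increasing $f\colon K\to J$ whose graph is contained in $\rho$.
\item A set $M\subseteq\R$ with dense complement is \textbf{$3$-small} iff it is countable, \textbf{$4$-small} iff it is $F_\sigma$ in $\R$, and \textbf{$5$-small} iff it is $F_\sigma$ in $\cS$.
\end{itemize}
\end{nota}

\begin{lemm}\label{lem.bf}\mbox{}
\begin{itemize}
\item[\textup{(1)}] Let $M,N\subseteq\R$ be dense. Suppose that $M$ is covered by countably many $\rho$-movable sets and $N$ by countably many $\rho^{-1}$-movable sets. Then there is an automorphism $\theta$ such that $\langle x,\theta(x)\rangle\in\rho$ whenever $x\in M$ or $\theta(x)\in N$.
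\item[\textup{(2)}] Let $K\subseteq\R$ be closed and nowhere dense, let $Q\subseteq K$ and $\Gamma\subseteq\R$ be countable, and let $H\subseteq\R$. If $H$ is dense or $Q$ is empty, then there is an automorphism $\theta$ such that $\theta[Q]\subseteq H$ and $\theta[K\setminus Q]\cap\Gamma=\varnothing$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Call $p\subseteq\rho$ an \emph{approximation} iff it is an increasing bijection between two compact nowhere dense sets, possibly empty. Let $p$ be an approximation and let $K$ be $\rho$-movable. We extend $p$ to an approximation whose domain is $\operatorname{dom}(p)\cup K$.

Each component $J$ of $\R\setminus\operatorname{dom}(p)$ corresponds under $p$ to a component $J'$ of $\R\setminus\operatorname{ran}(p)$. Choose strictly increasing sequences $\langle c_n\rangle_{n\in\mathbb Z}$ in $J\setminus K$ and $\langle c'_n\rangle_{n\in\mathbb Z}$ in $J'$ that tend to the ends of $J$ and of $J'$. Map each compact set $K\cap(c_n,c_{n+1})$ into $(c'_n,c'_{n+1})$ by a continuous strictly increasing function with graph in $\rho$. Add all these functions, for all $J$, to $p$. The resulting function is strictly increasing. Its range meets each $J'$ in a relatively closed nowhere dense set, so the range is closed and nowhere dense. The range is bounded because $K$ is bounded. So we have the required extension.

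By symmetry, we can also add any $\rho^{-1}$-movable set to the range. Alternating these two steps, we get an increasing bijection, contained in $\rho$, between a superset of $M$ and a superset of $N$. Both supersets are dense, so this bijection extends to an automorphism.

(2) Put $\rho\coloneqq((\R\setminus K)\times\R)\cup(Q\times H)$, $M\coloneqq Q\cup(\Q\setminus K)$, and $N\coloneqq\Gamma\cup\Q$. The one-point subsets of $M$ are $\rho$-movable and those of $N$ are $\rho^{-1}$-movable. The automorphism given by (1) is as required.
\end{proof}

\begin{lemm}\label{lem.move}
Every $5$-small set is meager. If $\langle B,E\rangle$ is a uniform pattern of rank $r\ge3$ and $M$ is $r$-small, then $M$ is covered by countably many $\rho_M$-movable sets, where
\[
\rho_M\coloneqq\{\langle x,y\rangle:\ y\notin E\ \text{ and }\ (x\in M\leftrightarrow y\notin B)\}.
\]
\end{lemm}

\begin{proof}
A $5$-small set $M$ is a countable union of bounded sets $M_n$ that are closed in $\cS$. Let $K$ be the closure of some $M_n$ in $\R$, and put $Q\coloneqq K\setminus M$. If $x\in Q$, then some $[x,x+\varepsilon)$ misses $M_n$, so $x$ is right-isolated in $K$. Hence $Q$ is countable. Also, an interval contained in $K$ would be contained in $M$, so $K$ is nowhere dense. This proves the first assertion.

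If $r=3$, then $\R\setminus(B\cup E)$ is dense, because no piece of $\langle B,E\rangle$ satisfies (R2). So the one-point subsets of $M$ are $\rho_M$-movable.

Let $r\in\{4,5\}$, and let $K$ and $Q$ be as above. When $r=4$ we take the sets $M_n$ compact, so that $Q=\varnothing$. It suffices to show that $K$ is $\rho_M$-movable. Given an interval $J$, we first find a Cantor set $C\subseteq J\setminus E$ such that
\begin{itemize}
\item[(C1)] every point of $C\cap B$ is right-isolated in $C$;
\item[(C2)] if $r=5$, then $C\cap B$ is dense in $C$.
\end{itemize}
The set $J\setminus(B\cup E)$ is Borel. If $r=4$, then it is uncountable, and we take any Cantor set in it. Let $r=5$. If an $F_\sigma$ set $Z$ contained $J\setminus(B\cup E)$ and missed $(J\cap B)\setminus E$, then $(J\cap B)\setminus E=J\setminus(Z\cup E)$ would be $G_\delta$ in $\R$, contrary to uniformity. So Theorem~\ref{teo.klw} gives a Cantor set $C'\subseteq J\setminus E$ in which $C'\cap B$ is countable and dense. The set $C'\setminus B$ is comeager in $C'$ and is a countable union of sets closed in $\cS$. One of these sets is dense, in the Euclidean sense, in a nonempty relatively clopen subset $C$ of $C'$. Being closed in $\cS$, it contains every point of $C$ that is not right-isolated in $C$. So $C$ satisfies (C1) and (C2).

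Let $\pi\colon C\to[0,1]$ be a continuous nondecreasing surjection that identifies the two ends of each bounded component of $\R\setminus C$ and no other points. Let $\Gamma$ be the countable set of points with two preimages, and put $\sigma(u)\coloneqq\min\pi^{-1}(u)$ for $u\in(0,1)$. The function $\sigma$ is strictly increasing and left-continuous, and it is continuous at the points outside $\Gamma$. By (C1), $\sigma(u)\notin B$ for $u\notin\Gamma$. If $r=5$, then $\sigma^{-1}[B]$ is dense in $(0,1)$ by (C1) and (C2).

By (2) of Lemma~\ref{lem.bf}, with $(0,1)$ in place of the target line, there is an increasing bijection $\theta\colon\R\to(0,1)$ such that $\theta[Q]\subseteq\sigma^{-1}[B]$ and $\theta[K\setminus Q]\cap\Gamma=\varnothing$. Let $f$ be the restriction of $\sigma\circ\theta$ to $K$. It is strictly increasing, and it is continuous because the points of $Q$ are right-isolated in $K$. It maps $K\setminus M$ into $C\cap B$ and $K\cap M$ into $C\setminus B$. So its graph lies in $\rho_M$.
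\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.uniq}}}]
We need an automorphism that carries $A$ onto $\cL_r$. The case $r=1$ is trivial, and $r=2$ does not occur. For $r\ge3$, the sets $M\coloneqq\R\setminus A$ and $N\coloneqq\R\setminus\cL_r$ are dense and $r$-small. Put $\rho\coloneqq\{\langle x,y\rangle:x\in M\leftrightarrow y\in N\}$. Apply Lemma~\ref{lem.move} to $\langle\cL_r,\varnothing\rangle$ and $M$, and then to $\langle A,\varnothing\rangle$ and $N$. This verifies the hypothesis of (1) of Lemma~\ref{lem.bf}, and the resulting automorphism carries $M$ onto $N$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.univ}}}]
Let $\langle B,E\rangle$ be a uniform pattern of rank $r$, and let $\langle A,D\rangle$ be a $G_\delta$-pattern that satisfies (R$r$), with $D$ dense. We must show that a line showing the first pattern shows the second.

Take a scale $\beta$ with $\jumps(\beta)=D$ and $\hull(\beta)=\R$, and put
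\[
C\coloneqq\beta[\R]\cup\{\beta(u-):u\in D\}=\R\setminus\bigcup_{u\in D}(\beta(u-),\beta(u)).
\]
This set is closed, and it is nowhere dense because $D$ is dense. It suffices to find an automorphism $\eta$ such that $\theta\coloneqq\eta\circ\beta$ satisfies
\begin{itemize}
\item[(D)] $\theta^{-1}[B]=A$ and $\theta^{-1}[E]\subseteq D$.
\end{itemize}
Indeed, $\theta$ is a scale with $\jumps(\theta)=D$, so (2) of Remark~\ref{rem.scale} then completes the proof.

\smallskip
\emph{Case $r\le2$.} Put $Q\coloneqq\beta[\R\setminus A]\subseteq\beta[D]$. If $r=1$, then $Q$ is empty; if $r=2$, then $\R\setminus B$ is dense. By (2) of Lemma~\ref{lem.bf}, there is an automorphism $\eta$ with $\eta[Q]\subseteq\R\setminus B$ and $\eta[C\setminus Q]\subseteq\R\setminus E$. Since $\R\setminus E\subseteq B$, we get (D).

\smallskip
\emph{Case $r\ge3$.} We first check that $M\coloneqq C\setminus\beta[A]$ is $r$-small. It is nowhere dense, and it is the union of $\beta[\R\setminus A]$ and a countable set. As $\beta$ is a closed embedding of $\cS$ into $\cS$, this settles the cases $r=3$ and $r=5$.

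For $r=4$ we must show that $\beta[A]$ is $G_\delta$ in $C$. Let $\alpha\colon C\to\R$ be the continuous map with $\alpha(\beta(u))=\alpha(\beta(u-))=u$. By (R4), we have $\alpha^{-1}[A\setminus D]=\bigcap_nH_n$ for a decreasing sequence of sets $H_n$ open in $C$. Write also $A=\bigcap_nG_n$ for a decreasing sequence of sets $G_n$ open in $\cS$. For $u\in A\cap D$ and $n\in\omega$, choose $v_{u,n}>u$ with $[u,v_{u,n}]\subseteq G_n$, and put
\[
H'_n\coloneqq C\cap\bigcup_{u\in A\cap D}\big(\beta(u-),\beta(v_{u,n})\big).
\]
Then $H'_n$ is open in $C$, contains $\beta[A\cap D]$, and satisfies $\alpha[H'_n]\subseteq G_n$. A point of $\bigcap_n(H_n\cup H'_n)$ lies in infinitely many $H_n$ or in infinitely many $H_n'$. Therefore
\[
\beta[A]\ \subseteq\ \bigcap_n(H_n\cup H'_n)\ \subseteq\ \alpha^{-1}[A].
\]
Since $\alpha^{-1}[A]\setminus\beta[A]$ is countable, $\beta[A]$ is $G_\delta$ in $C$.

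Now take $\rho_M$ from Lemma~\ref{lem.move} and put $\rho\coloneqq\rho_M\cup((\R\setminus C)\times\R)$. By that lemma, the dense set $M\cup(\Q\setminus C)$ is covered by countably many $\rho$-movable sets, and the dense set $N\coloneqq(\R\setminus B)\cup E$ is meager. Every compact nowhere dense set is $\rho^{-1}$-movable, since it can be mapped affinely into $J\setminus C$ for any interval $J$. So (1) of Lemma~\ref{lem.bf} gives an automorphism $\eta$ such that, for $x\in C$, we have $\langle x,\eta(x)\rangle\in\rho_M$ whenever $x\in M$ or $\eta(x)\in N$.

If $x\in M$, then $\eta(x)\notin B\cup E$. If $x\in\beta[A]$, then $\eta(x)\in N$ is impossible, because it would give $\langle x,\eta(x)\rangle\in\rho_M$, that is, $\eta(x)\in B\setminus E=\R\setminus N$. So $\eta(x)\in B\setminus E$. This proves (D).
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.realize}}}]
We build lines with prescribed invariants from uniform patterns. Let $\langle B,E\rangle$ be a uniform pattern of rank $r$. Take a scale $e$ with $\jumps(e)=E$ and $\hull(e)=\R$; when $E=\varnothing$, take the identity. Put
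\[
Z(B,E)\coloneqq e[B]\cup\{e(u-):u\in E\}.
\]
The complement of this set is the union of $e[\R\setminus B]$ and the intervals $(e(u-),e(u))$, $u\in E$, so it is $F_\sigma$ in $\cS$. Also $B$ is uncountable, being a dense $G_\delta$ subset of $\cS$. Thus $Z(B,E)$ is an uncountable $G_\delta$-line. It shows $\langle B,E\rangle$ along $e$, and its points $e(u-)$, $u\in E$, are isolated.

Suppose that $Z(B,E)$ shows a pattern $\langle A,D\rangle$ along $g$. The line $g[A]$ is crowded, so $g[A]\subseteq e[B]$. Since $A$ is dense and $e[\R]$ is closed in $\cS$, we get $g[\R]\subseteq e[\R]$. Hence $g=e\circ\theta$ for a scale $\theta$, and by (2) of Remark~\ref{rem.scale},
\[
A=\theta^{-1}[B],\qquad D=\theta^{-1}[E]\cup\jumps(\theta).
\]
These formulas show that $\langle A,D\rangle$ satisfies (R$r$). For $r=4$, note that $A\setminus D$ is the preimage of $B\setminus E$ under the restriction of $\theta$ to the $G_\delta$ set $\R\setminus\jumps(\theta)$, and this restriction is continuous. Therefore $\rank(Z(B,E))=r$.

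If $D=\varnothing$, then $\theta$ is continuous, its range is an interval that misses $E$, and $\langle A,D\rangle$ is a piece of $\langle B,E\rangle$. So $\types(Z(B,E))$ is $\{r\}$ when $E$ is empty, and is empty when $E$ is dense. As $Z(\cL_r,\varnothing)=\cL_r$, this proves (1).

Uniform patterns of ranks $1,\dots,5$ with dense $E$ exist, namely
\[
\langle\R,\Q\rangle,\quad\langle\cI,\Q\rangle,\quad\langle\cI,\Q+\sqrt2\rangle,\quad\langle\cL_4,E_4\rangle,\quad\langle\cL_5,E_5\rangle,
\]
where $E_r$ is a countable dense subset of $\R\setminus\cL_r$. So for each $r$ there is an uncountable $G_\delta$-line $Z_r$ with $\rank(Z_r)=r$ and $\types(Z_r)=\varnothing$.

For (2), move $Z_r$ and the lines $\cL_s$, $s\in\Sigma$, into pairwise disjoint intervals by increasing bijections of $\R$ onto these intervals. Let $X$ be the union of the images. Then $X$ shows every pattern shown by a summand, and every pattern shown by $X$ has a piece shown by a summand. Hence $\rank(X)=r$ and $\types(X)=\Sigma$.
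\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.lusin}}}]
We construct a Lusin $\pi$-base for $X^\omega\times\omega^\omega$ whose even levels consist of boxes, as in the product construction of~\cite{P2}. Write $X=\bigcap_mG_m$ for a decreasing sequence of sets $G_m$ open in $\cS$. An \emph{$m$-box} is a nonempty set
\[
V=\{\langle x,z\rangle\in X^\omega\times\omega^\omega:\ x_n\in[a_n,b_n)\text{ and }z_n=s_n\text{ for all }n<m\},
\]
given together with its parameters, where $[a_n,b_n)\subseteq G_m$ and $b_n-a_n\le2^{-m}$ for all $n<m$. The sets at an even level $m$ will be $m$-boxes. At level $0$ we put the whole space.

Let the $m$-box $V$ be at level $m$. For each $n<m$, choose a nondecreasing sequence $\langle c_{n,k}\rangle_{k\ge1}$ of points of $X\cap[a_n,b_n)$ that is cofinal in this set. Put $V^0\coloneqq V$ and, for $k\ge1$,
\[
V^k\coloneqq\{\langle x,z\rangle\in V:\ z_m\ge k,\text{ and }x_n\ge c_{n,k}\text{ for all }n<m\}.
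\]
These clopen sets strictly decrease and have empty intersection. We take the sets $V^k\setminus V^{k+1}$, $k\in\omega$, as the successors of $V$.

Fix $k$. For each $n<m+2$, use the Lindel\"of property to partition the $n$-th projection of $V$ in $X$ into countably many nonempty sets $X\cap[a',b')$ with $[a',b')\subseteq G_{m+2}$ and $b'-a'\le2^{-m-2}$. For $n<m$, require also that $[a',b']\subseteq[a_n,b_n)$ and that $(a',b')$ contain neither $c_{n,k+1}$ nor, if $k\ge1$, the point $c_{n,k}$. By choosing one set from each partition and fixing $z_m$ and $z_{m+1}$, we partition $V$ into $(m+2)$-boxes. Each of them is contained in $V^k\setminus V^{k+1}$ or disjoint from it. Infinitely many are contained in it, since $z_{m+1}$ is arbitrary. We take these as the successors of $V^k\setminus V^{k+1}$. So (L1) holds.

Along a branch, each $z_n$ is eventually fixed. The lengths of the intervals $[a_n,b_n)$ tend to $0$, and each of them contains the Euclidean closure of the next. So they have exactly one common point, and this point lies in $\bigcap_mG_m=X$. This gives (L2).

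Let $U$ be a neighbourhood of $\langle x,z\rangle$. For a sufficiently large even $m$, the box $V$ at level $m$ that contains $\langle x,z\rangle$ satisfies
\[
\{\langle x',z'\rangle\in V:\ x'_n\ge x_n\text{ for all }n<m\}\subseteq U.
\]
Choose $k\ge1$ with $c_{n,k}\ge x_n$ for all $n<m$. Then $\bigcup_{l\ge k}(V^l\setminus V^{l+1})=V^k\subseteq U$, which is (L3).
\end{proof}

\end{document}
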